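\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{con}{Conventions}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\tr}{tr}
\newcommand\PP{\mathbb{P}}
\newcommand\Aff{\mathbb{A}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\OO{\mathcal{O}}
\newcommand\HH{\mathrm{H}}
\newcommand\cC{\mathcal{C}}
\newcommand\cN{\mathcal{N}}
\newcommand\cY{\mathcal{Y}}

\title[Lefschetz numbers and level structure]{Lefschetz numbers and level structure on smooth hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

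\begin{document}

\begin{abstract}
We give a short proof of the theorem of Javanpeykar and Loughran that tame
automorphisms of smooth hypersurfaces act faithfully on cohomology. It consists
of one trace formula and one convexity estimate. We then extend the trace formula
to wild automorphisms, where the same estimate applies. It follows that, plane
cubics aside, smooth hypersurfaces of degree at least $3$ with level $N$ structure
form a smooth affine scheme over $\ZZ[1/N]$ for every $N\geq 3$.
\end{abstract}

\maketitle

\section{Introduction}

For curves of genus at least $2$ and for polarised abelian varieties, one passes
from a moduli stack to a moduli scheme by choosing a basis of cohomology modulo
$N\geq 3$. This works because no non-trivial automorphism preserves such a basis.
Javanpeykar and Loughran \cite{JL} carried out the same construction for smooth
hypersurfaces. This note simplifies the proof of the statement on which their
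construction rests.

\begin{theorem}\label{thm:faithful}
Let $X\subset\PP^{n+1}_k$ be a smooth hypersurface of degree $d$ over a field $k$,
where $d\geq3$, $n\geq1$ and $(d,n)\neq(3,1)$. For every prime $\ell$ invertible
in $k$, the group $\Aut(X)$ acts faithfully on $\HH^n(X_{\bar k},\QQ_\ell)$.
\end{theorem}

For tame automorphisms this is \cite[Thm.~1.1]{JL}. The proof given there takes
characteristic $0$ from \cite{JLci}, which uses the infinitesimal Torelli theorem.
In positive characteristic it appeals to the smoothness of tame fixed loci, sorts
the pieces of the fixed locus into three types, and contradicts the Lefschetz trace
formula by means of two special cases and two auxiliary inequalities. The general
statement is due to Chen, Pan and Zhang \cite{CPZ}, who also treat complete
intersections. Their proof passes through the generic triviality of automorphism
groups, equivariant deformation theory, and an infinitesimal Torelli theorem in
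arbitrary characteristic.

From \cite{JL} we keep the idea of comparing the Lefschetz number of an
automorphism with that of the identity. We write this number as
\begin{equation}\label{eqn:intro}
 n+1+\frac1d\sum_{i=1}^d(1-d)^{m_i},
\end{equation}
where the $m_i$ are read off from a matrix preserving the equation of $X$.
Over $\CC$ this formula is Ch\^enevert's \cite[Cor.~2.5]{Chenevert}; see also
\cite{BvG}. Its advantage is that it always has $d$ terms, all of the same shape,
so that convexity reduces Theorem~\ref{thm:faithful} at once to
\[
 (d-1)^n(d-2)\geq3.
\]
This is exactly the hypothesis on $(d,n)$. The whole argument for tame
automorphisms, in all characteristics and dimensions together, is in
\S\ref{sec:tame}.

In \S\ref{sec:wild}, which is not needed for the tame theorem, we prove
\eqref{eqn:intro} for wild automorphisms by computing one intersection number.
We have not found this case of the formula in the literature. For hypersurfaces
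it replaces all of the deformation theory and Torelli theorems mentioned above.

Write $\cC_{d,n}$ for the stack of smooth hypersurfaces of degree $d$ in
$\PP^{n+1}$. We say that a stack is \emph{uniformisable} by a scheme $U$ if it
receives a finite \'etale surjection from $U$.

\begin{theorem}\label{thm:uniform}
Let $d\geq3$, $n\geq1$ and $N\geq3$. If $(d,n)=(3,1)$, assume that $3$ divides $N$.
Then $\cC_{d,n,\ZZ[1/N]}$ is uniformisable by a smooth affine $\ZZ[1/N]$-scheme.
\end{theorem}

Outside the case of plane cubics, the uniformising scheme is the moduli space of
hypersurfaces with level $N$ structure (Theorem~\ref{thm:level}). In
\cite[Thms.~1.2 and 3.2]{JL} these conclusions are stated for $N$ coprime to
$a_{d,n}$, the product of the primes occurring as orders of linear automorphisms.
The tame theorem gives them instead for $N$ \emph{divisible} by $a_{d,n}$, since it
is the primes dividing $N$ that are removed from the base. By including wild
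automorphisms we cover both ranges of $N$. For plane cubics the condition $3\mid N$
cannot be dropped (Remark~\ref{rem:cubics}). No result of \cite{JL}, \cite{JLci} or
\cite{CPZ} is used in our proofs.

\begin{con}
Cohomology is \'etale cohomology, and $\chi$ is the $\ell$-adic Euler
characteristic. An automorphism over $k$ is \emph{tame} if its order is finite and
invertible in $k$. We write $\PP(V)$ for the space of lines in a vector space $V$.
\end{con}

\section{The Lefschetz number detects the identity}\label{sec:tame}

Let $k$ be algebraically closed, let $V$ be a $k$-vector space of dimension
$n+2\geq3$, and let $X=\{F=0\}\subset\PP(V)$ be a smooth hypersurface of degree
$d\geq3$. The stabiliser $\Lin(X)$ of $X$ in $\mathrm{PGL}(V)$ is a finite subgroup
of $\Aut(X)$, and is all of $\Aut(X)$ unless $(d,n)=(3,1)$ or $(4,2)$; see
\cite[Thm.~3.1]{Benoist} and \cite[Thm.~1.1]{Poonen}. For $\sigma\in\Lin(X)$ put
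\[
 L(\sigma)=\sum_i(-1)^i\tr\bigl(\sigma^*,\HH^i(X,\QQ_\ell)\bigr).
\]
We use two classical formulae. If $\sigma$ is tame, then $L(\sigma)=\chi(X^\sigma)$
\cite[III.4.11]{SGA5}. A smooth hypersurface of degree $d$ in $\PP^{m-1}$ has Euler
characteristic
\begin{equation}\label{eqn:chi}
 m+\frac{(1-d)^m-1}{d};
\end{equation}
this includes $m=0$ and $m=1$, where the hypersurface is empty.

Lift $\sigma$ to $g\in\mathrm{GL}(V)$, scaled so that $F\circ g=F$. List the $d$
roots of $T^d-1$ in $k$ with multiplicity. To the $j$th occurrence of a root
$\alpha$, attach the number $m_{\alpha,j}$ of Jordan blocks of $g$ with eigenvalue
$\alpha$ and size at least $j$. Call the resulting integers $m_1,\dots,m_d$.
For diagonalisable $g$ they are just the multiplicities of the $d$th roots of unity
as eigenvalues, padded with zeros.

\begin{proposition}\label{prop:trace}
For every $\sigma\in\Lin(X)$ we have
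\[
 L(\sigma)=n+2+\sum_{i=1}^d\frac{(1-d)^{m_i}-1}{d}.
\]
\end{proposition}

\begin{proof}[Proof for tame $\sigma$]
The argument indicated over $\CC$ in \cite[\S2]{Chenevert} carries over. As $\sigma$
is tame, $V$ is the sum of the eigenspaces $V_\alpha$ of $g$, and $X^\sigma$ is the
disjoint union of the sets $X\cap\PP(V_\alpha)$. For $x\in V_\alpha$ and
$v\in V_\beta$, the invariance of $F$ gives
\[
 F(x)=\alpha^dF(x),\qquad \mathrm dF_x(v)=\alpha^{d-1}\beta\,\mathrm dF_x(v).
\]
If $\alpha^d\neq1$, then $\PP(V_\alpha)\subset X$, and this contributes
$\dim V_\alpha$ to $\chi(X^\sigma)$. If $\alpha^d=1$, then $\mathrm dF_x$ kills
the other eigenspaces, so it is non-zero on $V_\alpha$ whenever
$[x]\in X\cap\PP(V_\alpha)$. Thus $X\cap\PP(V_\alpha)$ is a smooth hypersurface of
degree $d$, and contributes \eqref{eqn:chi} with $m=\dim V_\alpha$. Now sum over
$\alpha$.
\end{proof}

The proof for arbitrary $\sigma$ is in \S\ref{sec:wild}. The next argument uses the
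proposition only for the automorphism in question and for the identity.

\begin{proof}[Proof of Theorem \ref{thm:faithful}]
We may take $k$ algebraically closed. Let $\sigma\in\Aut(X)$ act trivially on
$\HH^n(X,\QQ_\ell)$. Then $\sigma$ is linear. Indeed, this is only in question for a
quartic surface, and there $\sigma^*\OO(1)\cong\OO(1)$ because numerically
equivalent line bundles on a K3 surface are isomorphic. The cohomology outside
degree $n$ is spanned by powers of the hyperplane class, so $L(\sigma)=L(1)$.
The identity has $(m_i)=(n+2,0,\dots,0)$. Hence, with $e=d-1$,
Proposition~\ref{prop:trace} gives
\[
 (-e)^{n+2}+e=\sum_{i=1}^d(-e)^{m_i}.
\]
Suppose that $\sigma\neq1$. Then $g$ is not scalar, so $(m_i)$ lies in the polytope
given by $0\leq m_i\leq n+1$ and $\sum m_i\leq n+2$. On this polytope the convex
increasing function $\sum e^{m_i}$ is largest at the vertex $(n+1,1,0,\dots,0)$.
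Therefore
\[
 e^{n+2}-e\ \leq\ \sum_{i=1}^d e^{m_i}\ \leq\ e^{n+1}+e+(d-2)\ <\ e^{n+1}+2e.
\]
This says that $e^n(e-1)<3$, which forces $(d,n)=(3,1)$.
\end{proof}

We pass to finite coefficients by the usual lemma of Minkowski and Serre, as is
done in \cite{JL}.

\begin{corollary}\label{cor:modN}
In the situation of Theorem \ref{thm:faithful}, let $N\geq3$ be invertible in $k$.
Then $\Lin(X_{\bar k})$ acts faithfully on $\HH^n(X_{\bar k},\ZZ/N\ZZ)$.
\end{corollary}

\begin{proof}
Choose a divisor $M$ of $N$ which is $4$ or an odd prime, and let $\ell$ be the prime
dividing $M$. The $\ZZ_\ell$-cohomology of a smooth hypersurface is torsion free,
so an automorphism acting trivially on $\HH^n(X_{\bar k},\ZZ/N\ZZ)$ acts on the lattice
$\HH^n(X_{\bar k},\ZZ_\ell)$ by a matrix congruent to $1$ modulo $M$. Such a matrix
is the identity if it has finite order \cite{Serre,SZ}. Now apply
Theorem~\ref{thm:faithful}.
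\end{proof}

\begin{remark}
For $(d,n)=(3,1)$ the triple $(m_i)=(1,1,1)$ gives the same Lefschetz number as
$(3,0,0)$. It is realised by translation by a point of order $3$, which does act
trivially on cohomology.
\end{remark}

\section{Wild automorphisms satisfy the same formula}\label{sec:wild}

We keep the notation of \S\ref{sec:tame}, and write $P=\PP(V)$ and
$h=c_1(\OO_P(1))$. For any $\sigma$, the Lefschetz trace formula expresses
$L(\sigma)$ as the intersection number of the graph of $\sigma$ with the diagonal
$\Delta_X$ in $X\times X$. When $\sigma$ is wild, the scheme $X^\sigma$ is hard to
describe. We shall exchange it for a scheme which depends only on $g$ and $d$, by
blowing up $X\times X$ in $P\times P$. This is the log blow-up used by Kato and Saito
\cite[\S1]{KS}. Equation \eqref{eqn:log} below is an easy case of their trace
formula, which we prove directly. Schemes of eigenvectors like the one that appears
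are studied in \cite{AEKP}.

We need three standard properties of Segre classes.
\begin{enumerate}
\item[(a)] Let $A,A'$ be smooth subvarieties of complementary dimension in a smooth
projective variety, and let $\cN$ be the normal bundle of $A$. Then
$A\cdot A'=\int c(\cN)\cap s(A\cap A',A')$ \cite[Prop.~6.1(a)]{Fulton}.
\item[(b)] For a closed subscheme $W$ of a smooth variety $M$, the class
$c_*(W)=c(T_M)\cap s(W,M)$ depends only on $W$ \cite[Ex.~4.2.6]{Fulton}.
\item[(c)] Let $t\neq0$ be a regular function on $M$ with divisor $D$, and let
$R\subset W\subsetneq M$ be closed subschemes with $\mathcal I_W=t\,\mathcal I_R$.
Then $s(W,M)=[D]+s(R,M)$. This is \cite[Prop.~9.2]{Fulton} with $\OO(D)$ trivial.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop:trace} in general]
Let $\rho:B\to P\times P$ be the blow-up along $X\times X$, with exceptional divisor
$E$. The maps $x\mapsto(x,x)$ and $x\mapsto(x,\sigma x)$ both pull $X\times X$ back
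to the divisor $X$, so they lift to closed immersions $\delta,\gamma:P\to B$.

Let $u$ be a non-zero linear form, and put $f=F/u^d$ on $O=\{u\neq0\}\subset P$.
Marking functions on the second factor with a prime, $B$ has the chart
\[
 \{f'=wf\}\subset O\times O\times\Aff^1 .
\]
In this chart $\rho^{-1}(\Delta_P)$ is $\{f\cdot(w-1)=0\}\subset O\times\Aff^1$,
and $\delta(P)$ is its component $w=1$. Hence
\[
 \rho^*[\Delta_P]=[\delta(P)]+[\rho^{-1}(\Delta_X)].
\]
Intersect this with $\gamma(P)$. The left side gives $n+2$, the Lefschetz number of
$\sigma$ on $P$. The last term is the pull-back of $\Delta_X$ under the
$\PP^1$-bundle $E\to X\times X$. Since $\gamma(P)$ meets $E$ transversally in
$\gamma(X)$, which maps isomorphically onto the graph of $\sigma|_X$, this term gives
$L(\sigma)$ by the projection formula. Thus
\begin{equation}\label{eqn:log}
 n+2-L(\sigma)=\delta(P)\cdot\gamma(P).
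\end{equation}

We apply (a) to the right side. If $f,z_1,\dots,z_n$ are local coordinates at a point
of $X$, then $\delta(P)$ is cut out by $w-1=(f'-f)/f$ and the $z_i'-z_i$. Its conormal
bundle is therefore $\Omega^1_P(\log X)$, and the residue sequence shows that its
normal bundle has Chern class $c(T_P)/(1+dh)$. Next, on the fixed scheme of $\sigma$
in $P$ we have $gx=\lambda x$ for a unique invertible function $\lambda$, and there
$w\circ\gamma=(u(x)/u(gx))^d=\lambda^{-d}$. So $\delta(P)\cap\gamma(P)$ is isomorphic
to the scheme
\[
 Z=\{(x,\lambda)\in P\times\Aff^1:\ gx=\lambda x,\ \lambda^d=1\},
\]
and (a) and (b) give
\begin{equation}\label{eqn:Z}
 n+2-L(\sigma)=\int(1+dh)^{-1}\cap c_*(Z).
\end{equation}

It remains to compute $c_*(Z)$. Let $\alpha$ be a root of $T^d-1$ of multiplicity $q$,
put $t=\lambda-\alpha$, and let $Z_\alpha$ be the open and closed part of $Z$ on which
$t^q=0$. Write $gx=\lambda x$ in a Jordan basis. On $Z_\alpha$ it kills the
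coordinates in the blocks of eigenvalue other than $\alpha$. In a block of eigenvalue
$\alpha$ and size $a$ it reads $x_i=t^{i-1}x_1$ for $i\leq a$, and $t^ax_1=0$. Let
$a_1,\dots,a_r$ be the sizes of the latter blocks and $y_1,\dots,y_r$ their first
coordinates. For $0\leq j\leq q$, define $W_j\subset\PP^{r-1}\times\Aff^1$ by
\[
 t^{q-j}=0,\qquad t^{\max(a_i-j,\,0)}\,y_i=0\quad(1\leq i\leq r).
\]
Then $W_0\cong Z_\alpha$, compatibly with $\OO(1)$, and $W_q=\emptyset$. For $j\geq1$,
the scheme $W_{j-1}$ lies in the subvariety $\PP^{m_{\alpha,j}-1}\times\Aff^1$ on
which the $y_i$ with $a_i<j$ vanish. In that subvariety its ideal is $t$ times the
ideal of $W_j$. By (b) and (c),
\[
 c_*(W_{j-1})=c_*(\PP^{m_{\alpha,j}-1})+c_*(W_j),
\]
where $\PP^{-1}=\emptyset$. Summing over $j$ and $\alpha$ gives
$c_*(Z)=\sum_{i=1}^d c_*(\PP^{m_i-1})$. The proposition now follows from
\eqref{eqn:Z}, since by the binomial theorem
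\[
 \int_{\PP^{m-1}}\frac{(1+h)^m}{1+dh}=\frac{1-(1-d)^m}{d}.\qedhere
\]
\end{proof}

\section{Level structure}\label{sec:level}

The passage from Corollary~\ref{cor:modN} to moduli is formal, and follows the
pattern of \cite[\S3]{JL}. For plane cubics we use the flexes in place of the gerbe
over the stack of elliptic curves considered there.

\subsection{Finite \'etale covers of the moduli stack}
Let $d\geq3$ and $n\geq1$. By definition, $\cC_{d,n}$ is the quotient by
$\mathrm{PGL}_{n+2}$ of the $\ZZ$-scheme of smooth hypersurfaces of degree $d$ in
$\PP^{n+1}$. It is smooth, separated and of finite type over $\ZZ$, has finite
diagonal, and has an affine coarse moduli space; see
\cite[Cor.~2.5 and Prop.~4.2]{GIT}, \cite{Seshadri} and \cite[Thm.~1.7]{Benoist}.
It is Deligne--Mumford if $(d,n)\neq(3,1)$ \cite[Thm.~1.6]{Benoist}.

\begin{lemma}\label{lem:cover}
Let $\cY\to\cC_{d,n,\ZZ[1/N]}$ be finite \'etale. Then $\cY$ is smooth, separated
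and of finite type over $\ZZ[1/N]$, with an affine coarse moduli space. If its
geometric points have trivial automorphism group schemes, then $\cY$ is an affine
scheme.
\end{lemma}

\begin{proof}
The first three properties, and finiteness of the diagonal, pass to finite \'etale
covers. Hence $\cY$ has a separated coarse space, over which it is proper
\cite{KeelMori}. The induced map of coarse spaces is proper and quasi-finite, hence
finite, so the coarse space of $\cY$ is affine. Under the last hypothesis $\cY$ is an
algebraic space \cite[2.2.5]{Conrad}, and so equals its coarse space.
\end{proof}

\subsection{Adding a level structure}
Let $\pi:\mathcal X\to\cC_{d,n,\ZZ[1/N]}$ be the universal hypersurface. By smooth and
proper base change, $R^n\pi_*(\ZZ/N\ZZ)$ is a local system of free $\ZZ/N\ZZ$-modules,
whose rank $b$ is the middle Betti number. A \emph{level $N$ structure} is an
isomorphism of this local system with $(\ZZ/N\ZZ)^b$. Let $\cC^{[N]}_{d,n}$ be the
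stack of such isomorphisms.

\begin{theorem}\label{thm:level}
Let $(d,n)\neq(3,1)$ and $N\geq1$.
\begin{enumerate}
\item The forgetful map $\cC^{[N]}_{d,n}\to\cC_{d,n,\ZZ[1/N]}$ is a torsor under
$\mathrm{GL}_b(\ZZ/N\ZZ)$.
\item Its source is a smooth separated Deligne--Mumford stack of finite type over
$\ZZ[1/N]$, whose coarse moduli space is affine.
\item For every $N\geq3$, its source is a smooth affine $\ZZ[1/N]$-scheme.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) holds by construction. In particular the forgetful map is finite \'etale,
with Deligne--Mumford target, and Lemma~\ref{lem:cover} gives (2). The automorphism
group scheme of a geometric point of $\cC^{[N]}_{d,n}$ is then \'etale. Its points
are the linear automorphisms acting trivially on $\HH^n(X,\ZZ/N\ZZ)$, so for $N\geq3$
it is trivial by Corollary~\ref{cor:modN}. Lemma~\ref{lem:cover} now gives (3).
\end{proof}

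\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Only plane cubics are not covered by Theorem~\ref{thm:level}, and for them $3$ is
invertible on the base. The flexes of a family of smooth cubics, that is, the points
$x$ with $\OO(3x)=\OO(1)$ in the relative Picard scheme, form a torsor under the
$3$-torsion of the Jacobian. They are thus finite \'etale of degree $9$ over the base,
and the stack $\cY$ of cubics with ordered flexes is an $S_9$-torsor over
$\cC_{3,1,\ZZ[1/N]}$.

A line contains at most three flexes. We may therefore choose three flexes forming a
triangle and, as its sides contain at most six flexes, a fourth lying on no side. The
subgroup scheme of $\mathrm{PGL}_3$ fixing these four points is trivial. Hence $\cY$
is a smooth affine scheme by Lemma~\ref{lem:cover}.
\end{proof}

\begin{remark}\label{rem:cubics}
In characteristic $3$, the stabiliser in $\mathrm{PGL}_3$ of a smooth cubic contains
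the $3$-torsion of its Jacobian, which is non-reduced. If $3\nmid N$, then
$\cC_{3,1,\ZZ[1/N]}$ is therefore not Deligne--Mumford, and has no \'etale cover by a
scheme. The condition on plane cubics in Theorem~\ref{thm:uniform} is thus necessary.
\end{remark}

\end{document}
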